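\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\sh}{\mathsf T}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}

\begin{document}

\title[Stochastic finite difference schemes]{A short proof of the error expansion for stochastic finite difference schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\"ongy proved that spatial finite difference approximations of degenerate linear parabolic SPDEs can be expanded in powers of the mesh size, without assuming a smooth factorisation of the diffusion matrix. We give a short, self-contained proof, under the same smoothness assumptions and for all moments. The known proof absorbs certain terms into the degenerate dissipation, using a discrete Oleinik inequality and a mesh-dependent norm. We observe that each such term is bounded on its own, because it contains an odd number of commuting skew-symmetric operators.
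\end{abstract}

\maketitle

\section{The theorem}

Fix $T>0$ and independent Wiener martingales $w^1,w^2,\dots$ on a filtered probability space satisfying the usual conditions. Let $(\cdot,\cdot)$ be the inner product of $L_2(\R^d)$. Let $H^n=W^n_2(\R^d)$, with inner product $(u,v)_n=\sum_{|\alpha|\le n}(D^\alpha u,D^\alpha v)$ and norm $|\cdot|_n$. We write $|c|_{C^n}=\max_{|\alpha|\le n}\sup_x|D^\alpha c|$. The same notation is used for $l_2$-valued functions.

Put $\sh_yv(x)=v(x+y)$ and $\partial_\lambda=\lambda\cdot\nabla$. For $\lambda\in\R^d\setminus\{0\}$ and $h\neq0$ let
\begin{equation}\label{avg}
\delta_{h,\lambda}=\frac{\sh_{h\lambda}-I}{h}=\int_0^1\sh_{\theta h\lambda}\,\partial_\lambda\,d\theta,
\qquad
\delta^h_\lambda=\tfrac12(\delta_{h,\lambda}+\delta_{-h,\lambda}).
\end{equation}
For $h=0$ both operators mean $\partial_\lambda$. We also set $\delta^h_0=I$. Given a finite set $\Lambda_0\subset\R^d\setminus\{0\}$, let $\Lambda_1=\Lambda_0\cup\{0\}$ and
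\[
L^h=\sum_{\lambda,\mu\in\Lambda_1}a^{\lambda\mu}\delta^h_\lambda\delta^h_\mu
+\sum_{\lambda\in\Lambda_0}(\gp^\lambda\delta_{h,\lambda}-\gq^\lambda\delta_{-h,\lambda}),
\qquad
M^{h,r}=\sum_{\lambda\in\Lambda_1}b^{\lambda r}\delta^h_\lambda .
\]
The coefficients are predictable random fields on $[0,T]\times\R^d$, with $a^{\lambda\mu}=a^{\mu\lambda}$ and $b^\lambda=(b^{\lambda r})_{r\ge1}\in l_2$. The scheme is \emph{central} if all $\gp^\lambda$ and $\gq^\lambda$ vanish. We call $h$ \emph{admissible} if $h\ge0$, or if $h\in\R$ and the scheme is central.

For a pair $F=(f,g)$ write
\[
F\,dW=f\,dt+\sum_rg^r\,dw^r,\qquad \|F\|_n^2=|f|_n^2+|g|_{n+1}^2 .
\]
With $A^hv=(L^hv,M^hv)$, we consider on $[0,T]\times\R^d$ the equation
\begin{equation}\label{eq}
du^h=(A^hu^h+F)\,dW,\qquad u^h_0=\psi .
\end{equation}
For $h\neq0$ this is the finite difference scheme, and solutions are continuous adapted $H^0$-valued processes. For $h=0$ it is the SPDE being approximated; this is the consistency condition of \cite[Assumption 2.1]{G}. Its solutions are weakly continuous adapted $H^1$-valued processes that satisfy \eqref{eq} when tested against functions in $C_0^\infty$.

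The data $(\psi,F)$ are \emph{of class $n$} if $\psi$ is $\mathcal F_0$-measurable with values in $H^n$, $F$ is predictable with values in $H^n\times H^{n+1}(l_2)$, and almost surely
\[
[\psi,F]_n^2:=|\psi|_n^2+\int_0^T\|F_t\|_n^2\,dt<\infty .
\]
For $m\geq2$, Assumptions 2.2--2.4 of \cite{G} read as follows.

\medskip
\noindent\textbf{Assumption $(\mathrm H_m)$.} The data are of class $m$. As functions of $x$, the coefficients $a^{\lambda\mu},\gp^\lambda,\gq^\lambda$ are bounded by $K$ in $C^m$, and the $b^\lambda$ are bounded by $K$ in $C^{m+1}$. For almost all $(\omega,t,x)$ we have $\gp^\lambda,\gq^\lambda\ge0$ and
\begin{equation}\label{par}
\sum_{\lambda,\mu\in\Lambda_0}(2a^{\lambda\mu}-b^\lambda\cdot b^\mu)z_\lambda z_\mu\ge0
\qquad\text{for all }z\in\R^{\Lambda_0},
\end{equation}
where the dot is the inner product of $l_2$.
\medskip

The grid $\G_h$ is the additive group generated by $h\Lambda_0$, and $|v|_{l_{h,2}}^2=|h|^d\sum_{x\in\G_h}|v(x)|^2$. Statements involving $l_{h,2}$ presuppose that the grid is discrete. Constants $N$ depend only on $K,T,d,m,\Lambda_0$ and the exponent $p$. In particular they never depend on $h$.

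\begin{theorem}[Gy\"ongy \cite{G}]\label{main}
Let $k,l\ge0$ be integers and assume $(\mathrm H_m)$ with $m=l+2k+3$. If the scheme is central and $k$ is odd, $m=l+2k+2$ suffices. Then \eqref{eq} has a unique solution $u^h$ for every admissible $h$, and the following hold.

\textup{(a)} There are continuous adapted $H^l$-valued processes $u^{(0)}=u^0,u^{(1)},\dots,u^{(k)}$, independent of $h$, such that for every admissible $h\ne0$ and every $p>0$,
\begin{equation}\label{exp}
u^h=\sum_{j=0}^k\frac{h^j}{j!}u^{(j)}+h^{k+1}r^h,
\qquad
E\sup_{t\le T}|r^h_t|_l^p\le NE[\psi,F]_m^p .
\end{equation}
If the scheme is central, then $u^{(j)}=0$ for odd $j$.

\textup{(b)} If $l>d/2$, then $u^h$, $u^{(j)}$ and $r^h$ are continuous random fields on $[0,T]\times\R^d$. The restriction of $u^h$ to $\G_h$ is the unique $l_{h,2}$-valued solution of the scheme on the grid, and
\[
E\sup_{t\le T}\sup_{x\in\R^d}|r^h_t(x)|^p
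+(1\vee|h|)^{-pd/2}\,E\sup_{t\le T}|r^h_t|_{l_{h,2}}^p\le NE[\psi,F]_m^p .
\]
\end{theorem}

The choice $l=\lfloor d/2\rfloor+1$ gives the main theorem of \cite{G}, Theorem 2.2 there, with its thresholds $m>2k+3+d/2$ and $m>2k+2+d/2$. That statement leaves a few conventions implicit, notably that $|h|$ is bounded in the $l_{h,2}$ estimate. The remark at the end of this paper shows that they are necessary.

\section{Earlier proofs and what is new}

Expansions such as \eqref{exp} justify Richardson extrapolation. Gy\"ongy and Krylov proved them for strongly parabolic SPDEs \cite{GK10} and for monotone schemes for degenerate deterministic equations \cite{GK11}. Gy\"ongy \cite{G11} and Hall \cite{H} treated degenerate SPDEs when the matrix in \eqref{par} has a smooth factorisation $\sigma\sigma^*$. Gerencs\'er and Gy\"ongy \cite{GG15} obtained $W^m_p$ estimates for monotone schemes with no derivatives in the noise term. The only proof of Theorem \ref{main} in full generality that we know of is in \cite{G}; the later paper \cite{GG17} invokes it.

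The difficulty is to bound $u^h$ in $H^n$ uniformly in $h$. In \cite[Section 3 and Lemma 4.3]{G} this is done in an $h$-dependent norm that contains all mixtures of derivatives and differences. The proof develops higher-order discrete Leibniz rules with averaging operators, and recombines the drift and noise errors into differences of the matrix in \eqref{par}. It then absorbs them into the dissipation by a discrete version of Oleinik's inequality \cite{OR}, which requires a Lipschitz square root of that matrix.

\emph{The new point is that nothing has to be recombined or absorbed.} By Lemma \ref{odd}, each of these errors is bounded separately, whatever the signs of the coefficients. So the ordinary $H^n$ norm and the ordinary Leibniz rule suffice, with no square root and no Oleinik inequality. Condition \eqref{par} is used once, to discard the leading term.

A second, smaller simplification concerns the solvability of the SPDE, which goes back to \cite{KR86}. As in \cite{G}, we derive it from the scheme. Here $u^h$ is shown to be Cauchy as $h\downarrow0$, which replaces the weak compactness and Banach--Saks arguments.

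The other ingredients are known, and we include their short proofs. The use of the whole space in place of the grid, the treatment of one-sided differences, and the recursion in Section \ref{sec:proof} follow \cite{GK10,G,GG15}. Step 1 of Proposition \ref{stab} proves a form of the stochastic Gronwall lemma quoted in \cite[Lemma 3.8]{G}. Lemma \ref{odd} is modelled on the classical fact that a real differential operator of odd order is skew-symmetric up to lower-order terms. Commutator estimates are also a classical tool for difference schemes; see \cite{LN}.

We use no lemma of \cite{G} and no solvability theorem for SPDEs. Besides Sobolev's embedding and basic stochastic calculus, we need two standard facts \cite{KR81}.
\begin{itemize}
\item A linear SDE in a separable Hilbert space, with uniformly bounded predictable operator coefficients and almost surely square integrable predictable free terms, has a unique continuous solution. Uniqueness holds up to any stopping time.
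\item If $dv=\phi\,dt+\sum_r\gamma^rdw^r$ in a Hilbert space, then
\[
d|v|^2=\Big(2(v,\phi)+\sum_r|\gamma^r|^2\Big)dt+2\sum_r(v,\gamma^r)\,dw^r .
\]
In $H^0$ this remains true if $v,\phi,\gamma$ are almost surely square integrable in time with values in $H^1$, $H^{-1}$, $H^0(l_2)$ respectively. This extension is needed only for uniqueness at $h=0$.
\end{itemize}

From now on the coefficients satisfy $(\mathrm H_m)$ with $m\ge3$, and $0\le n\le m$.

\section{The energy inequality}

Fix $h$ and write $\delta_\lambda=\delta^h_\lambda$. Call the operators $D_1,\dots,D_d$ and $\delta_\lambda$, $\lambda\in\Lambda_0$, \emph{letters}. A \emph{word} $P$ of length $|P|\geq0$ is a product of $|P|$ letters. Letters are skew-symmetric in $L_2$, and they commute with each other and with shifts. By \eqref{avg}, $|Pu|_0\le N|u|_{|P|}$.

The commutators of letters with multiplication by a function $c$ are
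\[
[D_i,c]=D_ic,\qquad
[\delta_\lambda,c]=\tfrac12(\delta_{h,\lambda}c)\,\sh_{h\lambda}+\tfrac12(\delta_{-h,\lambda}c)\,\sh_{-h\lambda}.
\]
Apply these formulas once or twice and use \eqref{avg}. For letters $X,Y$, we find that $[X,c]$ and $[X,[Y,c]]$ have operator norms on $L_2$ at most $N|c|_{C^1}$ and $N|c|_{C^2}$ respectively. Since $[X,[Y,c]]=XYc-XcY-YcX+cYX$, skew-symmetry gives, for $v,z\in C_0^\infty$,
\begin{align}
|(cv,Xz)+(cXv,z)|&=|([X,c]v,z)|\le N|c|_{C^1}|v|_0|z|_0,\label{ibp1}\\
|(v,cXYv)+(cXv,Yv)|&=\tfrac12|([X,[Y,c]]v,v)|\le N|c|_{C^2}|v|_0^2.\label{ibp2}
\end{align}

In this section $u\in C_0^\infty$, and $J\approx J'$ means $|J-J'|\le N|u|_n^2$.

\begin{lemma}\label{odd}
If $P,Q$ are words with $|P|\le n$ and $|Q|\le n+1$, then
\[
|(cPu,Qu)|\le N|c|_{C^1}|u|_n^2 .
\]
\end{lemma}

\begin{proof}
We may assume $|c|_{C^1}\le1$. If $|Q|\le n$, use the Cauchy--Schwarz inequality. If $|Q|=n+1$ and $|P|<n$, first move one letter from $Q$ to $P$ by \eqref{ibp1}.

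In the remaining case $P=X_1\cdots X_n$ and $Q=X_{n+1}\cdots X_{2n+1}$. Read indices modulo $2n+1$ and set
\[
J_i=(c\,X_{i+1}\cdots X_{i+n}u,\;X_{i+n+1}\cdots X_{i+2n+1}u).
\]
Moving the letter $X_{i+2n+1}=X_i$ to the left by \eqref{ibp1} gives
\[
J_i\approx-(c\,X_i\cdots X_{i+n}u,\;X_{i+n+1}\cdots X_{i+2n}u)=-J_{i+n}.
\]
After $2n+1$ such moves we are back at the start with the opposite sign. Thus $J_0\approx-J_0$, that is, $(cPu,Qu)=J_0\approx0$.
\end{proof}

\begin{proposition}\label{energy}
Let $h$ be admissible. For almost all $(\omega,t)$, all $u\in C_0^\infty$ and all $F=(f,g)\in H^n\times H^{n+1}(l_2)$,
\begin{align}
2(u,L^hu+f)_n+|M^hu+g|_n^2&\le N(|u|_n^2+\|F\|_n^2),\label{en1}\\
\sum_r(u,M^{h,r}u+g^r)_n^2&\le N|u|_n^2\,(|u|_n^2+\|F\|_n^2).\label{en2}
\end{align}
\end{proposition}

\begin{proof}
Fix $|\alpha|\le n$ and put $v=D^\alpha u$. Expand $D^\alpha L^hu$ and $D^\alpha M^hu$ by the Leibniz rule. Below, $\beta,\gamma\le\alpha$ count the derivatives that fall on coefficients.

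\emph{Central terms of $L^h$.} Their contribution to $(v,D^\alpha L^hu)$ is a linear combination of the terms
\[
\big(v,(D^\beta a^{\lambda\mu})\,\delta_\lambda\delta_\mu D^{\alpha-\beta}u\big).
\]
If $|\beta|\ge2$, such a term is $\approx0$ by Cauchy--Schwarz. If $|\beta|\le1$, it is $\approx0$ by Lemma \ref{odd}, unless $\beta=0$ and $\lambda,\mu\in\Lambda_0$. In that case it is $\approx-(a^{\lambda\mu}\delta_\lambda v,\delta_\mu v)$ by \eqref{ibp2}.

\emph{One-sided terms of $L^h$.} Since $-\delta_{-h,\lambda}=\delta_{h,-\lambda}$, each has the form $c\,\delta_{h,\lambda}$ with $c\ge0$ and $h\ge0$. The terms with $\beta\ne0$ are $\approx0$ by Cauchy--Schwarz. For $\beta=0$, the identity $\delta_{h,\lambda}(v^2)=2v\delta_{h,\lambda}v+h(\delta_{h,\lambda}v)^2$ gives
\[
2(v,c\,\delta_{h,\lambda}v)\le(c,\delta_{h,\lambda}(v^2))=(\delta_{h,-\lambda}c,v^2)\le N|u|_n^2 .
\]

\emph{The noise.} The number $|D^\alpha M^hu|_0^2$ is a linear combination of the terms
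\[
(c\,\delta_\lambda D^{\alpha-\beta}u,\;\delta_\mu D^{\alpha-\gamma}u),
\qquad c=D^\beta b^\lambda\cdot D^\gamma b^\mu,\quad |c|_{C^1}\le N.
\]
By Lemma \ref{odd}, each is $\approx0$ unless $\beta=\gamma=0$ and $\lambda,\mu\in\Lambda_0$.

Adding the three contributions, we get
\[
2(v,D^\alpha L^hu)+|D^\alpha M^hu|_0^2
\le N|u|_n^2-\sum_{\lambda,\mu\in\Lambda_0}\big((2a^{\lambda\mu}-b^\lambda\cdot b^\mu)\delta_\lambda v,\delta_\mu v\big).
\]
The last sum is nonnegative by \eqref{par}. Summing over $\alpha$ proves \eqref{en1} for $F=0$.

For general $F$, only the cross term $(M^hu,g)_n$ needs comment. It is a linear combination of terms $(\delta_\lambda D^{\alpha-\beta}u,\,D^\beta b^\lambda\cdot D^\alpha g)$. Moving $\delta_\lambda$ to the right bounds each by $N|u|_n|g|_{n+1}$.

Finally, let $z$ be a unit vector in $l_2$. Lemma \ref{odd} with $c=z\cdot D^\beta b^\lambda$ gives $|(u,z\cdot M^hu)_n|\le N|u|_n^2$, and clearly $|(u,z\cdot g)_n|\le|u|_n|g|_n$. Taking the supremum over $z$ yields \eqref{en2}.
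\end{proof}

\section{Consistency and stability}

\begin{lemma}\label{taylor}
There are linear operators $A_0=A^0,A_1,A_2,\dots$, independent of $h$, and linear operators $R^h_j$, such that for all $h\in\R$ and $1\le j\le m$,
\begin{equation}\label{tay}
A^h=\sum_{i<j}h^iA_i+h^jR^h_j,\qquad
\|R^h_jv\|_n\le N|v|_{n+j+2},\qquad
\|A_jv\|_n\le N|v|_{n+2j}.
\end{equation}
If the scheme is central, then $A_j=0$ for odd $j$.
\end{lemma}

\begin{proof}
By \eqref{avg}, each term of $L^hv$ or $M^hv$ has the form $c\int\sh_{hy}\mathcal Dv\,\nu(dy)$. Here $c$ is a coefficient, $\nu$ is a compactly supported probability measure independent of $h$, and $\mathcal D$ is a constant-coefficient differential operator. Its order is at most $2$ for $L^h$ and at most $1$ for $M^h$. Since $\partial_h^j\sh_{hy}=\sh_{hy}\partial_y^j$ and shifts are isometries,
\[
\|\partial_h^jA^hv\|_n\le N|v|_{n+j+2}.
\]
Put $A_j=\frac1{j!}\partial_h^jA^h|_{h=0}$. Taylor's formula gives the expansion and the bound on $R_j^h$. The bound on $A_j$ follows for $j\ge2$, because then $j+2\le2j$.

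The central terms are even in $h$, so only the one-sided terms of $L^h$ contribute to $A_j$ for odd $j$. For these $\mathcal D$ has order $1$. Hence $\|A_1v\|_n\le N|v|_{n+2}$.
\end{proof}

\begin{proposition}\label{stab}
Let $h$ be admissible and let $(\psi,F)$ be of class $n$, where $n\ge3$ if $h=0$. Then \eqref{eq} has a unique solution $u=S^h(\psi,F)$. It is a predictable $H^n$-valued process with almost surely bounded paths. It is continuous in $H^n$ if $h\ne0$, and in $H^{n-1}$ if $h=0$. For every $p>0$,
\begin{equation}\label{bound}
E\sup_{t\le T}|u_t|_n^p\le NE[\psi,F]_n^p .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: $h\ne0$.} The operators $L^h$ and $M^h$ are bounded on $H^0$ and on $H^n$. So there is a unique solution, it is continuous in $H^n$, and Proposition \ref{energy} extends to all $u\in H^n$.

To prove \eqref{bound}, assume that its right side is finite. Let $q=p/2$ and $\varepsilon>0$, and put
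\[
B_t=\varepsilon+|\psi|_n^2+\int_0^t\|F_s\|_n^2\,ds,\qquad Y_t=|u_t|_n^2+B_t .
\]
By It\^o's formula, \eqref{en1} and \eqref{en2}, there is a continuous local martingale $Z$ with
\[
dY\le N(Y\,dt+dB)+dZ,\qquad d\langle Z\rangle\le NY(Y\,dt+dB).
\]
Let $V_t=\int_0^t(Y^q\,ds+Y^{q-1}dB)$. Then $dY^q\le N\,dV+qY^{q-1}dZ$, and the last term has quadratic variation at most $NY^q\,dV$.

Let $\tau=T\wedge\inf\{t:Y_t\ge\kappa\}$ and $U_t=\sup_{s\le t\wedge\tau}Y_s^q$. Then $U_t\le\kappa^q+Y_0^q$ is integrable. The Burkholder--Davis--Gundy inequality gives
\[
EU_t\le EY_0^q+NEV_{t\wedge\tau}+NE(U_tV_{t\wedge\tau})^{1/2},
\quad\text{hence}\quad
EU_t\le NEB_T^q+NEV_{t\wedge\tau}.
\]
For every $\eta>0$,
\[
\int_0^{t\wedge\tau}Y^{q-1}dB\le\eta\,U_t+N_\eta B_T^q .
\]
Indeed, for $q\le1$ the integral is at most $\int_0^TB^{q-1}dB\le B_T^q/q$. For $q>1$ it is at most $U_t^{1-1/q}B_T$, and Young's inequality applies. Choosing $\eta$ small, we obtain
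\[
EU_t\le NEB_T^q+N\int_0^tEU_s\,ds .
\]
Apply Gronwall's lemma, then let $\kappa\to\infty$ and $\varepsilon\to0$. This proves \eqref{bound}.

\emph{Step 2: existence for $h=0$.} Suppose first that $[\psi,F]_n\le\kappa$ for a constant $\kappa$. For $h,h'>0$, \eqref{tay} shows that the solutions from Step 1 satisfy
\[
u^h-u^{h'}=S^h\big(0,(hR_1^h-h'R_1^{h'})u^{h'}\big).
\]
Step 1, used in $H^0$ and in $H^3$, gives $E\sup_t|u^h_t-u^{h'}_t|_0^2\le N\kappa^2(h+h')^2$. Combine this with \eqref{bound}, the interpolation inequality $|v|_{n-1}\le N|v|_0^{1/n}|v|_n^{1-1/n}$ and H\"older's inequality:
\[
E\sup_t|u^h_t-u^{h'}_t|_{n-1}^2\le N\kappa^2(h+h')^{2/n}.
\]
So along $h=2^{-i}$ the processes $u^h$ converge in $C([0,T];H^{n-1})$, almost surely and in mean square. The limit $u$ solves \eqref{eq} with $h=0$, as an equation in $H^0$, because
\[
\|A^hu^h-A^0u\|_0\le N(h|u^h|_3+|u^h-u|_2).
\]
By lower semicontinuity of the norm,
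\begin{equation}\label{lsc}
\sup_t|u_t|_n\le\liminf_{i\to\infty}\,\sup_t|u_t^{2^{-i}}|_n ,
\end{equation}
and the right side is almost surely finite by Fatou's lemma.

For general data, replace $\psi$ by $\psi1_{|\psi|_n<\kappa}$, and set $F$ to zero once $|\psi|_n^2+\int_0^t\|F_s\|_n^2\,ds\ge\kappa^2$. On the event $\{[\psi,F]_n<\kappa\}$ this changes none of the $u^{2^{-i}}$, and the probability of this event tends to $1$ as $\kappa\to\infty$. So the almost sure convergence, the equation, and the finite bound \eqref{lsc} all persist. Fatou's lemma and Step 1 now give \eqref{bound} for every $p>0$. Being bounded in $H^n$ and continuous in $H^{n-1}$, the adapted process $u$ is weakly continuous in $H^n$, and hence predictable there.

\emph{Step 3: uniqueness for $h=0$.} The operator $L^0:H^1\to H^{-1}$ is bounded, so \eqref{en1} with $n=0$ extends to $H^1$. Let $v$ be the difference of two solutions. By It\^o's formula, $e^{-Nt}|v_t|_0^2$ is a nonnegative local supermartingale starting at $0$. Hence $v=0$.
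\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\emph{The coefficients.} Define recursively
\begin{equation}\label{rec}
v_0=S^0(\psi,F),\qquad v_j=S^0\Big(0,\sum_{i=1}^jA_iv_{j-i}\Big),\quad 1\le j\le k .
\end{equation}
If the scheme is central and $j$ is odd, then $i$ or $j-i$ is odd in each term. By induction the free term vanishes, and $v_j=0$. For every other $j\le k$, either hypothesis on $m$ gives
\begin{equation}\label{count}
m-2j\ \ge\ l+(k-j)+3 .
\end{equation}
(When $m=l+2k+2$, these $j$ are even and $k$ is odd, so $j\le k-1$.) In particular $m-2j\ge3$. By \eqref{tay},
\[
\|A_iv_{j-i}\|_{m-2j}\le N|v_{j-i}|_{m-2(j-i)} .
\]
Thus Proposition \ref{stab} with $n=m-2j$ shows inductively that $v_j$ is well defined, is continuous in $H^l$, and satisfies
\begin{equation}\label{vj}
E\sup_t|v_j|_{m-2j}^p\le NE[\psi,F]_m^p .
\end{equation}
Put $u^{(j)}=j!\,v_j$.

\emph{The remainder.} Let $v=\sum_{j=0}^kh^jv_j$. It has initial value $\psi$, and by \eqref{rec} and \eqref{tay},
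\[
dv=\Big(F+\sum_{j=0}^kh^j\sum_{i=0}^{k-j}h^iA_iv_j\Big)dW
=\Big(F+A^hv-h^{k+1}\sum_{j=0}^kR^h_{k+1-j}v_j\Big)dW .
\]
Subtracting this from \eqref{eq}, we find that $r^h=h^{-k-1}(u^h-v)$ is given by
\[
r^h=S^h\Big(0,\sum_{j=0}^kR^h_{k+1-j}v_j\Big).
\]
For each nonzero $v_j$, \eqref{tay} and \eqref{count} give
\[
\|R^h_{k+1-j}v_j\|_l\le N|v_j|_{l+k-j+3}\le N|v_j|_{m-2j}.
\]
Now \eqref{bound} with $n=l$, together with \eqref{vj}, proves (a).

\emph{Restriction to the grid.} Let $l>d/2$. The continuity of the random fields and the supremum estimate follow from the embedding $H^l\subset C_b(\R^d)$.

Choose $\rho>0$ so that the balls $B(x,\rho)$, $x\in\G_1$, are disjoint, and let $s=1\wedge|h|$. Then the balls $B(x,s\rho)$, $x\in\G_h$, are disjoint too. For $\varphi\in H^l$, Sobolev's embedding on $B(0,\rho)$, applied to $\varphi(x+s\,\cdot)$, gives
\[
s^d|\varphi(x)|^2\le N\sum_{|\alpha|\le l}\int_{B(x,s\rho)}|D^\alpha\varphi|^2\,dy .
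\]
Summing over $x\in\G_h$ yields $|\varphi|_{l_{h,2}}\le N(1\vee|h|)^{d/2}|\varphi|_l$, and the $l_{h,2}$ estimate follows from (a).

Restriction to $\G_h$ is therefore a bounded map $H^l\to l_{h,2}$, and it commutes with $L^h$ and $M^{h,r}$. So the restriction of $u^h$ solves the scheme on the grid. That solution is unique, since the operators are bounded on $l_{h,2}$. This proves (b). \qed

\begin{remark}[Conventions implicit in \cite{G}]
First, if $\G_h$ is not discrete, a continuous function has infinite $l_{h,2}$ norm unless it vanishes on $\G_h$. Discreteness is assumed explicitly in \cite{GG15,GG17}. Part (a) and the supremum estimate do not need it.

Second, the $l_{h,2}$ estimate in \cite{G} rests on Lemma 4.1 there, which is stated for $h\in(0,1)$. In that range our factor $1\vee|h|$ equals $1$. For large $h$ the factor cannot be omitted. Take $d\ge3$, $k=0$, $\Lambda_0=\{e_1\}$, $L^h=\delta^h_{e_1}$, $M^h=0$, $F=0$, and $\psi\in C_0^\infty$ with $\psi(Te_1)\ne\psi(0)$. As $h\to\infty$ we have $u_T^h(0)\to\psi(0)$, so
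\[
|r^h_T|_{l_{h,2}}\ge h^{d/2-1}|u^h_T(0)-\psi(Te_1)|\to\infty .
\]

Third, the constant depends on $p$, as in \cite[Theorem 6.2]{G}, and on the set $\Lambda_0$, not merely on a bound for $\sum_{\lambda\in\Lambda_0}|\lambda|^2$. In the example above, fix a large $h$ and add $e_1/j$ to $\Lambda_0$ with zero coefficients. This leaves $r^h$ unchanged, while its $l_{h,2}$ norm tends to infinity with $j$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GG15} M. Gerencs\'er and I. Gy\"ongy, \emph{Finite difference schemes for stochastic partial differential equations in Sobolev spaces}, Appl. Math. Optim. 72 (2015); arXiv:1308.4614.

\bibitem{GG17} M. Gerencs\'er and I. Gy\"ongy, \emph{Localization errors in solving stochastic partial differential equations in the whole space}, Math. Comp. 86 (2017); arXiv:1508.05535.

\bibitem{G11} I. Gy\"ongy, \emph{On finite difference schemes for degenerate stochastic parabolic partial differential equations}, J. Math. Sci. 179 (2011).

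\bibitem{G} I. Gy\"ongy, \emph{On stochastic finite difference schemes}, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014); arXiv:1309.7610. Numbering refers to the arXiv version.

\bibitem{GK10} I. Gy\"ongy and N. V. Krylov, \emph{Accelerated finite difference schemes for linear stochastic partial differential equations in the whole space}, SIAM J. Math. Anal. 42 (2010); arXiv:1006.1389.

\bibitem{GK11} I. Gy\"ongy and N. V. Krylov, \emph{Accelerated finite difference schemes for second order degenerate elliptic and parabolic problems in the whole space}, Math. Comp. 80 (2011); arXiv:0905.3299.

\bibitem{H} E. J. Hall, \emph{Higher order spatial approximations for degenerate parabolic stochastic partial differential equations}, SIAM J. Math. Anal. 45 (2013); arXiv:1210.1198.

\bibitem{KR81} N. V. Krylov and B. L. Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981).

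\bibitem{KR86} N. V. Krylov and B. L. Rozovskii, \emph{Characteristics of degenerating second-order parabolic It\^o equations}, J. Soviet Math. 32 (1986).

\bibitem{LN} P. D. Lax and L. Nirenberg, \emph{On stability for difference schemes; a sharp form of G\aa rding's inequality}, Comm. Pure Appl. Math. 19 (1966).

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second Order Equations with Nonnegative Characteristic Form}, American Mathematical Society and Plenum Press, 1973.

\end{thebibliography}

\end{document}
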